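\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\st}{\,:\,}
\newcommand{\BV}{\mathrm{BV}}

\title[Poincar\'e--Sobolev extremals without curvature]{Extremal functions of bounded variation in Poincar\'e--Sobolev inequalities: a proof without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35; Secondary: 26B30, 26D15}
\keywords{Poincar\'e--Sobolev inequality, sharp constant, extremal function, function of bounded variation, truncation, volume growth}

\begin{document}

\begin{abstract}
Bouchez and Van Schaftingen proved that, on a bounded domain \(\Omega \subset \R^n\) of class \(\mathcal{C}^2\) and for \(0<q<\frac{n}{n-1}\), the sharp constant in
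\[
  c \Bigl(\int_{\Omega} \abs{u}^\frac{n}{n-1}\Bigr)^{1-\frac{1}{n}} \le \int_{\Omega} \abs{Du},
  \qquad u \in \BV(\Omega),\quad \int_{\Omega} \abs{u}^{q-1} u = 0,
\]
is achieved. We give a short proof that uses neither concentration--compactness nor curvature, and that handles all \(q\) at once. It only requires the boundary to be \(\mathcal{C}^1\). The same argument applies to compact manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let \(n \ge 2\), let \(\Omega \subset \R^n\) be a bounded domain, and set \(p=\frac{n}{n-1}\) throughout. For \(q \in (0,p)\), the Poincar\'e--Sobolev inequality states that
\begin{equation}
\label{eqPS}
  c^q_\Omega \norm{u}_p \le \int_\Omega \abs{Du}
  \qquad\text{if } u \in \BV(\Omega) \text{ and } \int_\Omega \abs{u}^{q-1}u=0,
\end{equation}
where the sharp constant is
\[
  c^q_\Omega = \inf \Bigl\{\int_{\Omega} \abs{D u} \st u \in \BV(\Omega),\ \norm{u}_p = 1 \text{ and } \int_{\Omega} \abs{u}^{q-1}u=0 \Bigr\}.
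\]
The exponent \(p\) is critical, so a minimizing sequence could concentrate and the infimum need not a priori be a minimum.

For \(q=1\), A.~Cianchi \cite{Cianchi} found extremal functions on balls, and H.~Brezis and J.~Van Schaftingen \cite{BrezisVS} asked about planar domains. The analogous problem in Sobolev spaces was studied by P.~Gir\~ao and T.~Weth \cite{GiraoWeth} and by A.\,V.~Demyanov and A.\,I.~Nazarov \cite{DN}. V.~Bouchez and J.~Van Schaftingen \cite[Theorem 3]{BVS} showed that \(c^q_\Omega\) is achieved for every \(q\) when \(\partial\Omega\) is \(\mathcal{C}^2\). We prove their theorem under a weaker assumption.

\begin{theorem}
\label{thmDomain}
If \(\Omega \subset \R^n\), \(n \ge 2\), is a bounded domain of class \(\mathcal{C}^1\) and \(0<q<\frac{n}{n-1}\), then \(c^q_\Omega\) is achieved.
\end{theorem}

We keep the plan of \cite{BVS}. If \(\omega_n\) is the volume of the unit ball and
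\[
  \sigma = n \Bigl(\frac{\omega_n}{2}\Bigr)^{\frac1n}
\]
is the isoperimetric constant of the half-space, one shows that \(c^q_\Omega\) is achieved when \(c^q_\Omega<\sigma\), and then that this inequality always holds.

In \cite{BVS} the first step rests on a boundary version of the concentration--compactness lemma of P.-L.~Lions \cite{Lions}. Here it follows from cutting the functions at a fixed height and applying the triangle inequality. Truncation as a substitute for concentration--compactness in \(\BV\) goes back to T.~Bartsch and M.~Willem \cite{BW}, and we claim no novelty for this idea; see also \cite{LM} for related existence criteria.

The main simplification is in the second step. In \cite{BVS}, the volume and the relative perimeter of small balls centred on \(\partial\Omega\) are both expanded in terms of the mean curvature, using \cite{HT}. The coefficients are compared when \(q<\frac{n^2}{n^2-1}\), and a separate argument reaches the other exponents. We use the same two-valued test functions, but we \emph{integrate over the radius}. The perimeter then disappears, and \eqref{eqPS} becomes a lower bound on the volume of balls. It remains to notice that, around a farthest point, \(\Omega\) fills less than half of a ball. No constant has to be computed, and \(\partial\Omega\) may be arbitrary in this step.

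Passing from an isoperimetric inequality to volume growth is a classical device, familiar from the density estimates for minimal surfaces \cite{Maggi}; see \cite{HKT,Ledoux} for versions with Sobolev inequalities. To our knowledge, its use to obtain \(c^q_\Omega<\sigma\) is new, as is the \(\mathcal{C}^1\) case of theorem~\ref{thmDomain}.

\bigbreak

The constant \(c^q_M\) of a compact manifold \(M\) is defined in the same way. As a complement, the last section recovers \cite[Theorems 4--8]{BVS} for smooth metrics.

\begin{theorem}
\label{thmManifold}
Let \(M\) be a smooth compact connected Riemannian manifold without boundary, of dimension \(n \ge 2\) and volume \(\abs{M}\). Let \(S\) be the maximum of its scalar curvature and let \(0<q<\frac{n}{n-1}\). Then \(c^q_M\) is achieved in each of the following cases:
\begin{enumerate}
\item[(a)] \(n \ge 3\) and \(S>0\);
\item[(b)] \(n=2\) and \(S>8\pi/\abs{M}\);
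\item[(c)] \(n=2\), \(S>0\) and \(q<1\);
\item[(d)] \(n=2\) and \(\chi(M)=2\).
\end{enumerate}
\end{theorem}

\section{Preliminaries}

We write \(\abs{E}\) for the volume of \(E\) and \(\norm{\cdot}_p\) for the norm of \(\mathrm{L}^p(\Omega)\). On a bounded domain of class \(\mathcal{C}^1\) we use four basic facts \cite[Chapter 3]{AFP}.
\begin{itemize}
\item The total variation is lower semicontinuous under \(\mathrm{L}^1\) convergence.
\item Bounded sequences in \(\BV(\Omega)\) have subsequences converging in \(\mathrm{L}^1(\Omega)\).
\item Each \(v \in \BV(\Omega)\) is the \(\mathrm{L}^1\) limit of functions \(v_j \in \mathrm{W}^{1,1}(\Omega)\) with \(\int_\Omega\abs{\nabla v_j} \to \int_\Omega \abs{Dv}\).
\item The coarea formula holds: \(\int_\Omega\abs{Dv}=\int_{\R}\bigl(\int_\Omega\abs{D\chi_{\{v>t\}}}\bigr)\,dt\).
\end{itemize}
For \(k>0\), let \(T_kv=\max(-k,\min(v,k))\). In the coarea formula, the levels \(\abs{t}<k\) give the variation of \(T_kv\), and the levels \(\abs{t}>k\) give that of \(v-T_kv\). Thus
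\begin{equation}
\label{eqSplit}
  \int_\Omega \abs{Dv}=\int_\Omega\abs{DT_kv}+\int_\Omega\abs{D(v-T_kv)}.
\end{equation}

We also use the sharp Sobolev inequality \cite{FF}:
\begin{equation}
\label{eqSobolev}
  n\omega_n^{1/n}\norm{w}_{\mathrm{L}^p(\R^n)} \le \int_{\R^n}\abs{\nabla w}
  \qquad\text{for } w \in \mathrm{W}^{1,1}(\R^n).
\end{equation}
It has the following well-known consequence, of the type introduced by T.~Aubin \cite{Aubin} and P.~Cherrier \cite{Cherrier}. We include the proof.

\begin{lemma}
\label{lemAlmostSharp}
Let \(\Omega\) be a bounded domain of class \(\mathcal{C}^1\) and let \(0<s<\sigma\). There is a constant \(C\) such that, for all \(v \in \BV(\Omega)\),
\[
  s\norm{v}_p \le \int_\Omega\abs{Dv}+C\norm{v}_1.
\]
\end{lemma}

\begin{proof}
By approximation and Fatou's lemma, we may take \(v \in \mathrm{W}^{1,1}(\Omega)\). Write \(\sigma=(1+\varepsilon)s\). Cover \(\overline\Omega\) by finitely many open balls \(U_i\) such that either \(U_i \subset \Omega\) or, in suitable orthonormal coordinates,
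\[
  \Omega\cap U_i=\{x_n>h(x')\}\cap U_i,
  \qquad h \in \mathcal{C}^1(\R^{n-1}),\quad \abs{\nabla h}\le\varepsilon.
\]
Choose nonnegative \(\varphi_i \in \mathcal{C}^1_c(U_i)\) with sum \(1\) on \(\Omega\), and let \(v_i=\varphi_iv\), extended by zero.

For a ball of the second kind, apply \eqref{eqSobolev} to the reflected function \(w(y)=v_i(y',h(y')+\abs{y_n})\). The shear \(y\mapsto(y',h(y')+y_n)\) preserves volume and its differential has norm at most \(1+\varepsilon\), so
\[
  n\omega_n^{1/n}\,2^{1/p}\norm{v_i}_p \le 2(1+\varepsilon)\int_\Omega\abs{\nabla v_i},
  \quad\text{that is,}\quad
  s\norm{v_i}_p\le\int_\Omega\abs{\nabla v_i}.
\]
If \(U_i\subset\Omega\), the last inequality follows directly from \eqref{eqSobolev}. Summing,
\[
  s\norm{v}_p\le\sum_i s\norm{v_i}_p
  \le\int_\Omega\abs{\nabla v}+\sum_i\norm{\nabla\varphi_i}_\infty\norm{v}_1.\qedhere
\]
\end{proof}

\section{Extremal functions on domains}

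In this section \(q\in(0,p)\) is fixed and \(c=c^q_\Omega\).

\subsection{Existence by truncation}

\begin{proposition}
\label{propExistence}
Let \(\Omega\) be a bounded domain of class \(\mathcal{C}^1\). If \(c<\sigma\), then \(c\) is achieved.
\end{proposition}

\begin{proof}
Take a minimizing sequence \((u_m)\) that converges in \(\mathrm{L}^1(\Omega)\) and almost everywhere to some \(u\). Then \(\int_\Omega\abs{Du}\le c\), and \(\norm{u}_p\le1\) by Fatou's lemma. The functions \(\abs{u_m}^{q-1}u_m\) are bounded in \(\mathrm{L}^{p/q}(\Omega)\) with \(p/q>1\), so Vitali's theorem gives \(\int_\Omega\abs{u}^{q-1}u=0\). We only have to show that \(\norm{u}_p\ge1\).

Fix \(s\in(c,\sigma)\). The triangle inequality gives \(\norm{u_m-T_ku_m}_p\ge1-\norm{T_ku_m}_p\). Hence, by \eqref{eqSplit} and lemma~\ref{lemAlmostSharp} applied to \(u_m-T_ku_m\),
\[
  \int_\Omega\abs{Du_m}\ge\int_\Omega\abs{DT_ku_m}
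  +s\bigl(1-\norm{T_ku_m}_p\bigr)-C\norm{u_m-T_ku_m}_1.
\]
Let \(m\to\infty\) and then \(k\to\infty\). By dominated convergence, \(T_ku_m\to T_ku\) and then \(T_ku\to u\) in \(\mathrm{L}^p(\Omega)\), and the last term tends to \(0\). Lower semicontinuity and \eqref{eqPS} yield
\[
  c\ge\int_\Omega\abs{Du}+s\bigl(1-\norm{u}_p\bigr)
  \ge c+(s-c)\bigl(1-\norm{u}_p\bigr).
\]
As \(s>c\), this forces \(\norm{u}_p\ge1\).
\end{proof}

\subsection{Upper estimate by volume growth}

Here no regularity of \(\partial\Omega\) is needed. We first turn \eqref{eqPS} into a lower bound on volumes.

\begin{lemma}
\label{lemGrowth}
Let \(\Omega\) be a bounded domain, \(a\in\overline\Omega\) and \(V(t)=\abs{\Omega\cap B(a,t)}\). If \(V(r)\le\abs{\Omega}/2\), then
\begin{equation}
\label{eqGrowth}
  c\int_0^r\Bigl(1-\frac{V(t)}{\abs{\Omega}}\Bigr)^{\frac1n}dt\le nV(r)^{\frac1n}.
\end{equation}
\end{lemma}

\begin{proof}
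For \(t\in(0,r)\), write \(V=V(t)\) and \(W=\abs{\Omega}-V\), so that \(0<V\le W\). Choose \(\lambda\in(0,1)\) with \((1-\lambda)^qV=\lambda^qW\). Then \(u=\chi_{B(a,t)}-\lambda\) satisfies the constraint in \eqref{eqPS}. In polar coordinates, we see that for almost every \(t\)
\[
  \int_\Omega\abs{Du}=\mathcal{H}^{n-1}\bigl(\Omega\cap\partial B(a,t)\bigr)=V'(t).
\]
Since \(\norm{u}_p^p=(1-\lambda)^pV+\lambda^pW\), H\"older's inequality in \(\R^2\) with exponents \(p\) and \(n\) gives
\[
  1=(1-\lambda)+\lambda
  \le\norm{u}_p\bigl(V^{1-n}+W^{1-n}\bigr)^{\frac1n}
  \le\norm{u}_p\,V^{\frac1n-1}\Bigl(\frac{\abs{\Omega}}{W}\Bigr)^{\frac1n},
\]
where we used \(1+(V/W)^{n-1}\le1+V/W=\abs{\Omega}/W\). Thus \eqref{eqPS} implies
\[
  c\Bigl(1-\frac{V}{\abs{\Omega}}\Bigr)^{\frac1n}\le V^{\frac1n-1}V'=n\bigl(V^{\frac1n}\bigr)'
\]
almost everywhere in \((0,r)\). As \(V^{1/n}\) is nondecreasing, integration gives \eqref{eqGrowth}.
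\end{proof}

\begin{proposition}
\label{propStrict}
For every bounded domain \(\Omega\), one has \(c<\sigma\).
\end{proposition}

\begin{proof}
Fix \(b\in\Omega\), and let \(a\) be a point of \(\overline\Omega\) farthest from \(b\). Choose coordinates with \(a=0\) and \(b=Re_n\), \(R>0\). Every \(x\in\Omega\) satisfies \(\abs{x-Re_n}\le R\), that is, \(\abs{x}^2\le2Rx_n\). So \(\Omega\) lies in \(\{x_n\ge0\}\) and misses the set
\[
  \Bigl\{(x',x_n)\st \frac r4<\abs{x'}<\frac r2,\ \ 0<x_n<\frac{r^2}{32R}\Bigr\}.
\]
For \(0<r\le R\), this set is contained in the upper half of \(B(0,r)\), and its volume is a fixed positive multiple of \(r^{n+1}\). Hence, for some \(\kappa>0\) independent of \(r\),
\[
  V(r)\le\frac{\omega_n}{2}r^n(1-\kappa r).
\]
For small \(r\), lemma~\ref{lemGrowth} applies and gives \(c^nr^n\bigl(1-V(r)/\abs{\Omega}\bigr)\le n^nV(r)\). Therefore
\[
  c^n\le\sigma^n\,\frac{1-\kappa r}{1-\omega_nr^n/(2\abs{\Omega})}.
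\]
Because \(n\ge2\), the fraction is less than \(1\) when \(r\) is small enough.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmDomain}]
Combine propositions~\ref{propExistence} and~\ref{propStrict}.
\end{proof}

\section{Extremal functions on compact manifolds}

\begin{proof}[Proof of theorem~\ref{thmManifold}]
Let \(c=c^q_M\) and \(\sigma_M=n\omega_n^{1/n}\). Lemma~\ref{lemAlmostSharp} holds on \(M\) for all \(s<\sigma_M\): one applies \eqref{eqSobolev}, without reflection, in charts where the metric is sufficiently close to the Euclidean one. The proof of proposition~\ref{propExistence} then shows that \(c\) is achieved if \(c<\sigma_M\). The proof of lemma~\ref{lemGrowth} is also unchanged for geodesic balls of radius less than the injectivity radius.

Centre these balls at a point where the scalar curvature equals \(S\). By \cite[Theorem 3.1]{Gray},
\[
  V(r)=\omega_nr^n\Bigl(1-\frac{Sr^2}{6(n+2)}+o(r^2)\Bigr).
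\]
Inserting this in \eqref{eqGrowth}, we get
\[
  \frac{c}{\sigma_M}\le1-\frac{Sr^2}{6n(n+2)}+\frac{\omega_nr^n}{n(n+1)\abs{M}}+o(r^2).
\]
In cases (a) and (b), the right-hand side is less than \(1\) for small \(r\).

In case (c), the test function of lemma~\ref{lemGrowth} has \(\lambda\le(V/W)^{1/q}=o(t^2)\) and \(\norm{u}_2\ge(1-\lambda)V^{1/2}\). So \(c\,(1-o(t^2))\le2(V^{1/2})'\), and integration gives \(c/\sigma_M\le1-Sr^2/48+o(r^2)\), which is less than \(1\) for small \(r\).

In case (d) we argue as in \cite{BVS}. By the Gauss--Bonnet formula, the scalar curvature has mean \(8\pi/\abs{M}\). Thus either (b) holds or \(M\) is a round sphere. On a round sphere, the function equal to \(1\) and \(-1\) on opposite hemispheres satisfies the constraint and \(\int_M\abs{Du}=\sigma_M\norm{u}_2\). Hence either \(c<\sigma_M\), or \(c=\sigma_M\) and a multiple of this function is extremal.
\end{proof}

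\end{document}
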